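\documentclass[12pt]{amsart}
\usepackage[sc]{mathpazo}
\usepackage[centering,scale=0.75]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Htilde}{\widetilde H}
\newcommand{\Frob}{\operatorname{Frob}_{q,t}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Butler's positivity from the $n!$ theorem by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ and $\mu$ be obtained from one partition by deleting two
different corners. Butler conjectured, and Guo, Kang and Xiong proved, that
\[
\frac{T_\lambda\Htilde_\mu(X;q,t)-T_\mu\Htilde_\lambda(X;q,t)}{T_\lambda-T_\mu}
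\]
is Schur positive. We deduce this by linear algebra from the statement of
Haiman's $n!$ theorem. The polynomial is the Frobenius characteristic of the
span of the bihomogeneous elements in the derivative space of
$\Delta_\lambda+\Delta_\mu$, the sum of the two Garsia--Haiman determinants.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\theta=(\theta_1,\theta_2,\ldots)$ of $n$, let $s_\theta(X)$
be the Schur function and $\Htilde_\theta(X;q,t)$ the \emph{modified Macdonald
polynomial}. Haiman \cite{Haiman} proved Macdonald's conjecture that the Schur
coefficients of $\Htilde_\theta$ lie in $\mathbb{Z}_{\geq0}[q,t]$. Butler's
conjecture compares these coefficients for two partitions that differ by moving
one cell. To state it, put
\[
D(\theta)=\{(i,j)\in\mathbb{Z}_{\geq0}^2: j<\theta_{i+1}\},
\qquad
T_\theta=\prod_{(i,j)\in D(\theta)}t^iq^j .
\]

\begin{conj}[\cite{Butler}]\label{conj}
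Suppose that $\lambda\neq\mu$ are partitions of $n$, both contained in a
partition $\nu$ of $n+1$. Then every Schur coefficient of the Macdonald
intersection polynomial
\[
I_{\lambda,\mu}(X;q,t)=
\frac{T_\lambda\Htilde_\mu(X;q,t)-T_\mu\Htilde_\lambda(X;q,t)}{T_\lambda-T_\mu}
\]
belongs to $\mathbb{Z}_{\geq0}[q,t]$.
\end{conj}

\begin{remark}
(1) Bergeron and Garsia \cite{BG} predicted that $I_{\lambda,\mu}$ is the
character of the intersection of two Garsia--Haiman modules. Kim, Lee and Oh
\cite{KLO} obtained its monomial positivity, and its Schur positivity in
special cases.

(2) We know of three proofs of Conjecture \ref{conj}, all of which build on
\cite{Haiman}. The first, due to Guo, Kang and Xiong \cite{GKX}, restricts the
Procesi bundle to a projective line in the Hilbert scheme. It determines the
Birkhoff--Grothendieck splitting from global generation and self-duality, and
then takes the Harder--Narasimhan filtration. Khoroshkin and Makedonskyi
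\cite{KM} work instead with iterated fusion products of modules over a current
algebra. Guo, Kang, Su and Xiong \cite{GKSX} prove the prediction of Bergeron
and Garsia itself, for any number of corners, using nested Hilbert schemes,
polygraphs and tilting theory.
\end{remark}

This note gives a more elementary proof. If $M=\bigoplus_{i,j\geq0}M_{i,j}$ is
a finite-dimensional bigraded complex representation of the symmetric group
$S_n$, we write
\[
\Frob(M)=\sum_{i,j\geq0}t^iq^j\operatorname{ch}(M_{i,j}),
\]
where $\operatorname{ch}$ is additive and takes the irreducible representation
indexed by $\theta$ to $s_\theta(X)$. The Schur coefficients of $\Frob(M)$
count multiplicities, so Conjecture \ref{conj} follows from the main theorem of
\cite{GKX}, which is the statement we reprove.

\begin{theorem}\label{thm:main}
For $\lambda$ and $\mu$ as in Conjecture \ref{conj}, we have
$I_{\lambda,\mu}(X;q,t)=\Frob(M)$ for some finite-dimensional bigraded
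$S_n$-module $M$ supported in $\mathbb{Z}_{\geq0}^2$.
\end{theorem}

The only result quoted in the proof is Haiman's formula for the dimension and
character of a single Garsia--Haiman module (Theorem \ref{thm:Haiman}). That
theorem was proved geometrically, but we need only its statement, and no
schemes or vector bundles appear below. We show that the derivatives of
$\Delta_\lambda+\Delta_\mu$ span a space of dimension at most $n!$, and obtain
$M$ by splitting the operators that annihilate $\Delta_\lambda+\Delta_\mu$ into
bihomogeneous components.

The closest earlier argument is that of \cite{GKX}, whose projective line
corresponds to the pencil spanned by $\Delta_\lambda$ and $\Delta_\mu$. As in
\cite{GKX,KM}, and as anticipated in \cite{BG}, the last step compares two
surjections onto $M$ whose kernels agree up to a shift of degree. Our proof of
the dimension bound adapts the orbit method of Garsia and Haiman
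\cite{GH93,GH96}, who treated a single determinant by placing its cells on a
grid.

\section{Derivatives of determinants and proof of Theorem \ref{thm:main}}

Let $R=\mathbb{C}[x_1,y_1,\ldots,x_n,y_n]$, with $\deg x_k=(1,0)$ and
$\deg y_k=(0,1)$, and let $S_n$ permute the pairs $(x_k,y_k)$. For $f\in R$ and
a formal power series $F$ in the same variables, set
\[
f\circ F=f(\partial_{x_1},\partial_{y_1},\ldots,\partial_{x_n},\partial_{y_n})F,
\qquad
\Ann(F)=\{f\in R: f\circ F=0\}.
\]
Thus $R\circ F$ is spanned by the derivatives of $F$ of all orders, and its
dimension is that of $R/\Ann(F)$. For $g_1,\ldots,g_n\in\mathbb{C}[[x,y]]$ we
abbreviate
\[
g_1\wedge\cdots\wedge g_n=\det\big(g_l(x_k,y_k)\big)_{k,l=1}^n .
\]
For $\theta\vdash n$, fix any order of the cells of $D(\theta)$ and define
\[
\Delta_\theta=\bigwedge_{(i,j)\in D(\theta)}x^iy^j,
\qquad J_\theta=\Ann(\Delta_\theta).
\]
The polynomial $\Delta_\theta$ is alternating and bihomogeneous. Its bidegree
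is the pair of exponents of $t$ and $q$ in $T_\theta$.

\begin{theorem}[Haiman \cite{Haiman}]\label{thm:Haiman}
For every $\theta\vdash n$,
\[
\dim R/J_\theta=n!\qquad\text{and}\qquad
\Frob(R/J_\theta)=\Htilde_\theta(X;q,t).
\]
\end{theorem}

These assertions are Conjectures 2.2.1 and 2.2.2 of \cite{Haiman}, both proved
there. They are often phrased for the Garsia--Haiman module
$R\circ\Delta_\theta$. The two versions agree because $J_\theta$ is the
orthogonal complement of $R\circ\Delta_\theta$ for the pairing
$\langle f,g\rangle=(f\circ g)(0)$. This pairing is nondegenerate and
$S_n$-invariant, different bidegrees are orthogonal for it, and
representations of $S_n$ are self-dual.

From now on $\lambda$ and $\mu$ are as in Conjecture \ref{conj}. We compare
cells coordinatewise, so that diagrams are closed downward. Each of
$D(\lambda)$ and $D(\mu)$ has one cell outside $C=D(\lambda)\cap D(\mu)$, and
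these two cells are incomparable. Since $I_{\lambda,\mu}=I_{\mu,\lambda}$, we
may assume that
\[
D(\lambda)=C\sqcup\{(r+a,s)\},\qquad
D(\mu)=C\sqcup\{(r,s+b)\},\qquad a,b\geq1 .
\]
Put $d=\deg\Delta_\lambda-\deg\Delta_\mu=(a,-b)$ and
$J=\Ann(\Delta_\lambda+\Delta_\mu)$.

\begin{lemma}\label{lem:bound}
We have $\dim R/J\leq n!$.
\end{lemma}

\begin{proof}
Let $\mathcal{Z}$ be the set of series $F$ with $\dim(R\circ F)\leq n!$. It
contains every linear combination of $n!$ exponentials of linear forms. It is
closed under coefficientwise limits, since it is defined by the vanishing of
the minors of size $n!+1$ in the matrix of coefficients of the derivatives of
$F$. It is also preserved by scalar multiplication, and by scaling all $x_k$ by
a constant $\kappa\neq0$, which multiplies $\Delta_\lambda/\Delta_\mu$ by
$\kappa^a$. Hence it suffices to find nonzero $c,c'$ with
$c\Delta_\lambda+c'\Delta_\mu\in\mathcal{Z}$.

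For $i,j\geq0$ and small $\eps>0$, put
\begin{align*}
\alpha_i&=(i-r-a)\eps\quad(i\neq r), & \alpha_r&=-a\eps^{b},\\
\beta_j&=(j-s-b)\eps\quad(j\neq s), & \beta_s&=-b\eps^{a}.
\end{align*}
The $\alpha_i$ are distinct, the $\beta_j$ are distinct, and
$\alpha_{r+a}=\beta_{s+b}=0$. Consider the two Newton bases
$A_i(z)=\prod_{k<i}(z-\alpha_k)$ and $B_j(z)=\prod_{l<j}(z-\beta_l)$ of
$\mathbb{C}[z]$. Define power series $u_i(x)$ and $v_j(y)$ by expanding the
coefficients of $e^{zx}$ and $e^{zy}$ in these bases:
\[
e^{zx}=\sum_{i\geq0}A_i(z)u_i(x),\qquad e^{zy}=\sum_{j\geq0}B_j(z)v_j(y).
\]
As $\eps\to0$ both bases tend to $1,z,z^2,\ldots$, so $u_i\to x^i/i!$ and
$v_j\to y^j/j!$ coefficientwise. Setting $z=\alpha_k$ in the first expansion
and $z=\beta_l$ in the second gives
\begin{equation}\label{eq:Newton}
e^{\alpha_kx+\beta_ly}
=\sum_{(i,j)\leq(k,l)}A_i(\alpha_k)B_j(\beta_l)\,u_iv_j ,
\end{equation}
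in which the coefficient of $u_kv_l$ is nonzero. As $C$ is closed downward,
this triangularity shows that
\[
F_\eps=\Big(\bigwedge_{(k,l)\in C}u_kv_l\Big)\wedge1
\quad\text{is a scalar multiple of}\quad
\Big(\bigwedge_{(k,l)\in C}e^{\alpha_kx+\beta_ly}\Big)\wedge1 .
\]
The last determinant is a signed sum of $n!$ exponentials, so
$F_\eps\in\mathcal{Z}$.

For $(k,l)=(r+a,s+b)$ the left side of \eqref{eq:Newton} is $1$. Substitute
this expansion of $1$ into the last column of $F_\eps$. The coefficient
$A_i(0)B_j(0)$ of $u_iv_j$ is a positive constant times $\eps^{w(i,j)}$, where
\[
w(i,j)=i+j+(b-1)\chi(i>r)+(a-1)\chi(j>s),
\]
and $\chi$ is $1$ or $0$ according as its argument holds or fails. There are
three kinds of cells $(i,j)\leq(r+a,s+b)$.
\begin{itemize}
\item A cell of $C$ repeats a column, and contributes zero.
\item The cells $(r+a,s)$ and $(r,s+b)$ both have $w=r+s+a+b-1$.
\item Any other cell lies outside $D(\mu)$ and $D(\lambda)$. It therefore has
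$i>r$ and $j>s$, and so $w\geq r+s+a+b$.
\end{itemize}
Consequently $\eps^{-(r+s+a+b-1)}F_\eps$ tends to
$c\Delta_\lambda+c'\Delta_\mu$ with $c,c'\neq0$.
\end{proof}

For $f\in R$ and $p\in\mathbb{Z}^2$, let $f_p$ be the component of $f$ of
bidegree $p$. Define
\[
K=\operatorname{span}\{f_p: f\in J,\ p\in\mathbb{Z}^2\},\qquad M=R/K .
\]
Since $\Delta_\lambda+\Delta_\mu$ is alternating, $J$ and $K$ are stable under
$S_n$. So $M$ is a bigraded $S_n$-module supported in $\mathbb{Z}_{\geq0}^2$,
and it is finite-dimensional because $J\subseteq K$.

\begin{lemma}\label{lem:K}
We have $K\circ\Delta_\lambda=K\circ\Delta_\mu$, and $K$ contains both
$J_\lambda$ and $J_\mu$.
\end{lemma}

\begin{proof}
Let $f\in J$. Separating bidegrees in $f\circ(\Delta_\lambda+\Delta_\mu)=0$
gives
\begin{equation}\label{eq:shift}
f_{p+d}\circ\Delta_\lambda=-f_p\circ\Delta_\mu
\qquad\text{for all }p\in\mathbb{Z}^2,
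\end{equation}
which proves the first assertion.

Order bidegrees lexicographically, so that $p+d$ is higher than $p$. By
\eqref{eq:shift}, the highest nonzero component of any nonzero $f\in J$ lies in
$K\cap J_\mu$. Choose a bigraded vector space complement $V$ of $K\cap J_\mu$
in $R$. All components of an element of $V$ lie in $V$, so $V\cap J=0$. Lemma
\ref{lem:bound} and Theorem \ref{thm:Haiman} now give
\[
\dim R/(K\cap J_\mu)=\dim V\leq\dim R/J\leq n!=\dim R/J_\mu .
\]
Hence $K\cap J_\mu=J_\mu$. The same argument with lowest components gives
$K\cap J_\lambda=J_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:K}, the maps $f\mapsto f\circ\Delta_\mu$ and
$f\mapsto f\circ\Delta_\lambda$ induce linear bijections
\[
K/J_\mu\xrightarrow{\ \sim\ }K\circ\Delta_\mu
=K\circ\Delta_\lambda\xleftarrow{\ \sim\ }K/J_\lambda .
\]
They send bidegree $p$ to $\deg\Delta_\mu-p$ and $\deg\Delta_\lambda-p$,
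respectively, and each twists the action of $S_n$ by the sign character. The
composite $K/J_\mu\to K/J_\lambda$ is therefore an isomorphism of
$S_n$-modules that raises bidegree by $d$. In other words,
\[
T_\lambda\Frob(K/J_\mu)=T_\mu\Frob(K/J_\lambda).
\]
The modules $K/J_\mu$ and $K/J_\lambda$ are the kernels of the surjections of
$R/J_\mu$ and $R/J_\lambda$ onto $M$. By Theorem \ref{thm:Haiman}, the last
identity reads
\[
T_\lambda\big(\Htilde_\mu-\Frob(M)\big)
=T_\mu\big(\Htilde_\lambda-\Frob(M)\big).
\]
Since $T_\lambda\neq T_\mu$, we conclude that
$\Frob(M)=I_{\lambda,\mu}(X;q,t)$.
\end{proof}

\begin{remark}
The orthogonal complement of $J$ is $R\circ(\Delta_\lambda+\Delta_\mu)$, and a
bihomogeneous polynomial is orthogonal to $J$ exactly when it is orthogonal to
$K$. Thus $M\cong K^\perp$ is the span of the bihomogeneous elements of
$R\circ(\Delta_\lambda+\Delta_\mu)$. For $\lambda=(2,1)$ and $\mu=(3)$, this
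span has basis $1,\ y_1-y_2,\ y_2-y_3$, in agreement with
$I_{\lambda,\mu}=s_{(3)}+q\,s_{(2,1)}$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BG}
F. Bergeron and A. M. Garsia,
Science fiction and Macdonald's polynomials,
in \emph{Algebraic Methods and $q$-Special Functions},
CRM Proc. Lecture Notes 22, Amer. Math. Soc., 1999, 1--52.

\bibitem{Butler}
L. M. Butler,
Subgroup lattices and symmetric functions,
Mem. Amer. Math. Soc. 112 (1994), no. 539.

\bibitem{GH93}
A. M. Garsia and M. Haiman,
A graded representation model for Macdonald's polynomials,
Proc. Natl. Acad. Sci. USA 90 (1993), 3607--3610.

\bibitem{GH96}
A. M. Garsia and M. Haiman,
Some natural bigraded $S_n$-modules and $q,t$-Kostka coefficients,
Electron. J. Combin. 3 (1996), no. 2, Research Paper 24.

\bibitem{GKSX}
P. L. Guo, M. Kang, C. Su and R. Xiong,
Macdonald intersections and the $N!/k$ conjecture,
arXiv:2611.09638, 2026.

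\bibitem{GKX}
P. L. Guo, M. Kang and R. Xiong,
A solution to Butler's positivity conjecture,
arXiv:2608.11543, 2026.

\bibitem{Haiman}
M. Haiman,
Hilbert schemes, polygraphs and the Macdonald positivity conjecture,
J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem{KM}
A. Khoroshkin and I. Makedonskyi,
On fusion product and $N!/k$-conjecture,
arXiv:2610.07461, 2026.

\bibitem{KLO}
D. Kim, S. J. Lee and J. Oh,
Toward Butler's conjecture,
arXiv:2212.09419.

\end{thebibliography}

\end{document}
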